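\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\al}{\alpha}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
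\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Ldot}{\bullet_{\Lambda}}

\title{Steadied Khovanov--Lauda--Rouquier algebras and Grassmannian duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Munasinghe and Webster showed that the Morita class of a steadied quotient of a KLRW algebra does not change when the Weyl group acts simultaneously on its weight and its pressure. This provides local models for all blocks of Ariki--Koike algebras. We give a short, elementary proof of their theorem. For a simple reflection, we embed the relevant projective modules into the modules over a ring which parametrizes the factorizations $f=gh$ of one monic polynomial. The equivalence then comes from exchanging $g$ and $h$. The argument needs no cuspidal modules, stratifications or derived categories, and it applies to every symmetrizable Cartan datum over every commutative ring.
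\end{abstract}

\maketitle

\section{Introduction}

Blocks of symmetric groups and of Ariki--Koike algebras are indexed by weights of $\widehat{\mathfrak{sl}}_e$, and blocks in one orbit of the Weyl group are derived equivalent \cite{CR}. The block algebras in an orbit grow without bound, so one would like small algebras which represent their Morita classes. For RoCK blocks of symmetric groups, Evseev and Kleshchev \cite{EK} proved that Turner's doubles do this.

Munasinghe and Webster \cite{MW} found such ``local models'' for every block. They use the {\bf steadied quotients} $\cR(\chi,\Lambda,\al)$ of \cite{WebwKLR}. These depend on a dominant weight $\Lambda$, an element $\al$ of the root lattice, and a {\bf pressure} $\chi$, that is, a real linear function on the root lattice. If $\chi$ is negative on all simple roots, one obtains the cyclotomic KLR algebra, which in affine type A is a block algebra by \cite{BK}. The Weyl group $W$ acts on pressures by $w\cdot\chi=\chi\circ w^{-1}$, and on the root lattice by $w\Ldot\al=w(\al-\Lambda)+\Lambda$.

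Our purpose is to give a simpler proof of the main theorem of \cite{MW}, in the following form.

\begin{ithm}\label{th:main}
Fix a symmetrizable Cartan datum and a commutative base ring. Let $w\in W$, and assume that $\chi(\beta)\neq0$ for every positive root $\beta$ such that $w^{-1}\beta$ is negative. Then $\cR(w^{-1}\cdot\chi,\Lambda,\al)$ and $\cR(\chi,\Lambda,w\Ldot\al)$ are Morita equivalent.
\end{ithm}

In \cite{MW}, the Cartan datum is finite or affine, and the pressure is tacitly taken in the interior of an alcove. Such a pressure satisfies our hypothesis for every $w$. Some hypothesis of this kind is necessary (Remark \ref{rem:walls}).

The original proof crosses the walls of the alcove of $\chi$, which correspond to arbitrary real roots. It uses cuspidal modules to stratify the KLRW algebra, constructs a categorical $\mathfrak{sl}_2$-action for each wall, and shows that the composite of two perverse derived equivalences is $t$-exact. We use only simple reflections $s_i$, and we treat the red strand as an ordinary strand with a new label. Up to reversing diagrams, both algebras to be compared are then quotients of algebras $B_\nu$, in which we kill only the idempotents whose leftmost label is $i$. The proof has three steps:
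\begin{itemize}
\item The strands not labelled $i$ define a monic polynomial $f$, and the $i$-strands define a monic polynomial $g$. Over $B_\nu$ we have $f=gh$. A matrix factorization of $h$ shows that adding and removing an $i$-strand are biadjoint functors (Section \ref{sec:action}).
\item Let $\V$ be the functor which keeps only the idempotents with all $i$-strands at the far right. It is fully faithful on projective modules. It turns the addition of an $i$-strand into moving a root from $h$ to $g$, and the removal of one into moving a root from $g$ to $h$ (Section \ref{sec:soergel}).
\item Exchanging $g$ and $h$ preserves the image of the projective modules. This gives a Morita equivalence between $B_\nu$ and $B_{s_i\nu}$, and a short induction on words shows that it descends to the steadied quotients (Section \ref{sec:morita}).
\end{itemize}
The only results on KLR algebras that we quote are the standard facts (K1)--(K4) of Section \ref{sec:KLR}. We do not reprove the other results of \cite{MW}, such as the wall-crossing derived equivalences or the comparison with Turner doubles.

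Several of the ingredients have earlier sources. The equivalence between $B_\nu$ and $B_{s_i\nu}$ is a version of the {\bf reflection functor}. Such functors were constructed geometrically by Kato \cite{Kato} and McNamara \cite{McN}. For all symmetrizable types, they were constructed by Kashiwara--Kim--Oh--Park \cite{KKOP}, by localizing monoidal categories, and by Murata \cite{Mur}, by verifying the relations of a parabolic 2-category. These long constructions also give monoidality, which we do not need, and we use none of their results. Our recursion \eqref{eq:Y} follows the same pattern as Murata's functor. The results of Section \ref{sec:action} go back to Kang--Kashiwara \cite{KK} and Kashiwara \cite{Kas} for cyclotomic quotients, and to Vera \cite{Vera} for $B_\nu$; we include short proofs which work over any ring. The full faithfulness of $\V$ is modelled on Soergel's Struktursatz \cite{Soe} and on Webster's double centralizer theorem for tensor product algebras \cite{knots}. What we believe to be new is the use of $\V$ to construct the reflection without checking any relations, and the resulting proof of Theorem \ref{th:main}.

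Finally, there is a geometric explanation. The exchange of $g$ and $h$ is the isomorphism $\operatorname{Gr}(k,d)\cong\operatorname{Gr}(d-k,d)$ seen in cohomology. It is the algebraic counterpart of Maffei's isomorphism of quiver varieties \cite{Maffei}, which motivated the theorem in \cite{MW}. That reflections transport stability conditions is also familiar for preprojective algebras \cite{BKT}.

\section{KLR algebras and their steadied quotients}

\subsection{KLR algebras}\label{sec:KLR}

Let $\K$ be a commutative ring. We ignore gradings, and $A\Mod$ denotes the category of all left $A$-modules. Fix a symmetrizable Cartan datum on a finite set $J$, with Cartan matrix $c_{jl}=\langle\al_l,\al_j^\vee\rangle$, root lattice $X$, and positive cone $X_+$. Fix homogeneous polynomials $Q_{jl}(z,y)=Q_{lj}(y,z)$ as in \cite[\S1.2]{KKK}. Thus $Q_{jj}=0$, and for $j\ne l$, the polynomial $Q_{jl}(z,y)$ is a unit of $\K$ times a monic polynomial in $z$ of degree $-c_{jl}$. By symmetry, it is also a unit times a monic polynomial in $y$.

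A word $\bu=u_1\cdots u_n$ in the alphabet $J$ has {\bf weight} $|\bu|=\al_{u_1}+\dots+\al_{u_n}$. The {\bf KLR algebra} $R_\nu$ is generated by orthogonal idempotents $e(\bu)$ with sum $1$, indexed by the words of weight $\nu$, by dots $x_1,\dots,x_n$, and by crossings $\tau_1,\dots,\tau_{n-1}$. The dots commute with each other and with the idempotents, and distant crossings commute. Writing $\mathsf s_a$ for the transposition $(a,a+1)$, the remaining relations are
\begin{gather*}
\tau_ae(\bu)=e(\mathsf s_a\bu)\tau_a,\qquad
\tau_a^2e(\bu)=Q_{u_au_{a+1}}(x_a,x_{a+1})e(\bu),\\
(\tau_ax_b-x_{\mathsf s_a(b)}\tau_a)e(\bu)=\delta_{u_a,u_{a+1}}(\delta_{b,a+1}-\delta_{b,a})e(\bu),\\
(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\bu)=\delta_{u_a,u_{a+2}}
\frac{Q_{u_au_{a+1}}(x_a,x_{a+1})-Q_{u_au_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}e(\bu).
\end{gather*}
The other common sign convention is obtained by negating all crossings of equally labelled strands. We put $R_\nu=0$ if $\nu\notin X_+$. An $R_\nu$-module $M$ has {\bf weight} $\nu$, and its {\bf words} are the $\bu$ with $e(\bu)M\neq0$. We write $P_j$ for the regular module of the polynomial ring $R_{\al_j}$.

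Placing diagrams side by side gives a map $R_\mu\otimes R_{\mu'}\to R_{\mu+\mu'}$; let $1_{\mu,\mu'}$ be the image of the identity. For an $R_\mu\otimes R_{\mu'}$-module $U$, put $\Ind U=R_{\mu+\mu'}1_{\mu,\mu'}\otimes_{R_\mu\otimes R_{\mu'}}U$, and let $M\circ L=\Ind(M\otimes L)$.

Reversing words, sending $x_a\mapsto x_{n+1-a}$ and $\tau_a\mapsto\tau_{n-a}$, and negating the crossings of equally labelled strands preserves the relations. This defines an involutive automorphism $\sigma$ of $R_\nu$. Twisting by $\sigma$ reverses the order of the product $\circ$.

We will use the following facts.
\begin{enumerate}
\item[(K1)] {\bf Basis theorem} (\cite[Th.~3.7]{Rou}, \cite{KL1,KL2}). Choose a reduced expression for each $\omega\in\fS_n$, and let $\tau_\omega$ be the corresponding product of crossings. Then the elements $\tau_\omega x_1^{a_1}\cdots x_n^{a_n}e(\bu)$ form a $\K$-basis of $R_\nu$, and likewise with the dots on the left. Consider a product with $r$ crossings, modulo the basis elements with $\ell(\omega)<r$. Then dots slide through crossings, the braid relations hold, and the product vanishes unless it is reduced. Polynomials in the dots which are symmetric in the strands of each label are central.

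In particular, if $\mu,\mu'$ have heights $a,b$, and $\Sh$ is the set of shortest representatives of $\fS_{a+b}/(\fS_a\times\fS_b)$, then
\[\Ind U=\bigoplus_{\omega\in\Sh}\tau_\omega\otimes U.\]
So $\Ind$ is exact, and the words of $M\circ L$ are shuffles of words of $M$ and $L$.

\item[(K2)] {\bf Mackey filtration} (\cite[Prop.~2.18]{KL1}; its proof uses only (K1)). The restriction $1_{\kappa,\kappa'}\Ind U$ has a natural filtration indexed by the decompositions $\mu=\mu_1+\mu_2$, $\mu'=\mu_1'+\mu_2'$ in $X_+$ with $\mu_1+\mu_1'=\kappa$. The corresponding subquotient is obtained by restricting $U$ to $R_{\mu_1}\otimes R_{\mu_2}\otimes R_{\mu_1'}\otimes R_{\mu_2'}$, exchanging the middle factors, and inducing to $R_\kappa\otimes R_{\kappa'}$. For $\kappa=\mu'$, the top quotient is the $R_{\mu'}\otimes R_\mu$-linear map
\[\pi\colon 1_{\mu',\mu}\Ind U\to U\]
which takes the coefficient of $\tau_{\omega_0}$, where $\omega_0$ is the longest element of $\Sh$.

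\item[(K3)] {\bf Intertwiners} (\cite[\S1.3.1]{KKK}). Let $\varphi_ae(\bu)=(\tau_a(x_a-x_{a+1})+1)e(\bu)$ if $u_a=u_{a+1}$, and $\varphi_ae(\bu)=\tau_ae(\bu)$ otherwise. These elements satisfy the braid relations, as well as $\varphi_\omega x_a=x_{\omega(a)}\varphi_\omega$ and
\[\varphi_{\omega^{-1}}\varphi_\omega e(\bu)=\prod_{a<b,\ \omega(a)>\omega(b)}\bigl(Q_{u_au_b}(x_a,x_b)+\delta_{u_a,u_b}\bigr)e(\bu).\]
The rule $l\otimes m\mapsto\varphi_{\omega_0}(m\otimes l)$ defines a homomorphism $L\circ M\to M\circ L$.

\item[(K4)] {\bf NilHecke algebras} (\cite[\S2.2]{KL1}, \cite[\S3.1]{Rou}). The ring $\Pol_k=\K[x_1,\dots,x_k]$ is free of rank $k!$ over the ring $\Sym_k$ of symmetric polynomials. Letting crossings act by divided differences gives $R_{k\al_j}\cong\End_{\Sym_k}(\Pol_k)$. Hence $\Hom_{R_{k\al_j}}(\Pol_k,-)$ and $\Pol_k\otimes_{\Sym_k}-$ are inverse equivalences.
\end{enumerate}

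\subsection{Induction and coinduction}

For finite-dimensional modules, the next lemma is \cite[Th.~2.2]{LV}. We need it for all modules.

\begin{lem}\label{lem:coind}
For an $R_\mu\otimes R_{\mu'}$-module $U$ and an $R_{\mu+\mu'}$-module $N$, composition with $\pi$ is an isomorphism
\[\Hom_{R_{\mu+\mu'}}(N,\Ind U)\cong\Hom_{R_{\mu'}\otimes R_\mu}(1_{\mu',\mu}N,U).\]
\end{lem}
\begin{proof}
We must show that the map $\Ind U\to\Hom_{R_{\mu'}\otimes R_\mu}(1_{\mu',\mu}R_{\mu+\mu'},U)$ adjoint to $\pi$ is bijective. The shortest representatives of $(\fS_b\times\fS_a)\backslash\fS_{a+b}$ are the elements $\omega_0\omega^{-1}$ with $\omega\in\Sh$, and $\ell(\omega_0\omega^{-1})=\ell(\omega_0)-\ell(\omega)$. By (K1), they index a basis of the left module $1_{\mu',\mu}R_{\mu+\mu'}$. So our map is given by the matrix of operators
\[m\mapsto\pi(1_{\mu',\mu}\tau_{\omega_0\omega^{-1}}\tau_{\omega'}\otimes m),\qquad\omega,\omega'\in\Sh.\]
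If $\ell(\omega')\le\ell(\omega)$, the product has at most $\ell(\omega_0)$ crossings. By (K1), the entry is then the identity if $\omega'=\omega$, and zero otherwise. Thus the matrix is unitriangular.
\end{proof}

\subsection{Pressures and the red strand}\label{sec:red}

\begin{defn}
Let $\theta\colon X\to\mathbb R$ be linear, with $\theta(\nu)=0$. Let $R^\theta_\nu$ be the quotient of $R_\nu$ by the ideal generated by all $e(\bu)$ such that $\bu$ has a prefix $\ba$ with $\theta(|\ba|)<0$. Equivalently, $\bu$ has a suffix $\bb$ with $\theta(|\bb|)>0$.
\end{defn}

Reversing words exchanges prefixes and suffixes, so $\sigma$ induces $R_\nu^\theta\cong R_\nu^{-\theta}$.

Now let $I$ be the index set of the Cartan datum in Theorem \ref{th:main}, and put $\lambda_j=\langle\Lambda,\al_j^\vee\rangle$. The KLRW algebra $\cR_0(\Lambda,\al)$ is spanned by KLR diagrams of weight $\al$ with one additional red strand, which carries no dots. Its relations are the KLR relations, with the red strand treated as a label $\infty$ for which $Q_{j\infty}=z^{\lambda_j}$ \cite{knots,WebwKLR}. The {\bf steadied quotient} $\cR(\chi,\Lambda,\al)$ kills each idempotent whose word has a prefix of negative pressure to the left of the red strand, or a suffix of positive pressure to the right of it \cite[\S2.2]{MW}.

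Following Crawley-Boevey \cite{CB} and Webster \cite{WebwKLR}, we make the red strand an ordinary one. Let $J=I\sqcup\{\infty\}$ and $r_j=(\al_j,\al_j)/2$, and set
\[(\al_\infty,\al_\infty)=2,\qquad(\al_\infty,\al_j)=-r_j\lambda_j,\qquad Q_{j\infty}(z,y)=(z-y^{r_j})^{\lambda_j}.\]
These data satisfy the conditions of Section \ref{sec:KLR}, and $c_{j\infty}=-\lambda_j$. Put $\hat\al=\al+\al_\infty$, and extend $\chi$ to the function $\hat\chi$ with $\hat\chi(\hat\al)=0$. The dot $x_\infty$ on the unique $\infty$-strand is central in $R_{\hat\al}$, and setting it to zero gives the presentation of $\cR_0(\Lambda,\al)$.

A prefix which contains $\infty$ has negative pressure exactly when the complementary suffix has positive pressure, and that suffix lies to the right of $\infty$. Therefore
\begin{equation}\label{eq:CB}
\cR(\chi,\Lambda,\al)=R^{\hat\chi}_{\hat\al}/(x_\infty).
\end{equation}
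For $i\in I$, we have $s_i\hat\al=s_i\al+\lambda_i\al_i+\al_\infty=s_i\Ldot\al+\al_\infty$. The function $s_i\cdot\hat\chi$ extends $s_i\cdot\chi$ and vanishes on $s_i\hat\al$. Therefore
\begin{equation}\label{eq:CB2}
\cR(s_i\cdot\chi,\Lambda,s_i\Ldot\al)=R^{s_i\cdot\hat\chi}_{s_i\hat\al}/(x_\infty).
\end{equation}

\section{The categorical action}\label{sec:action}

From now on we fix $i\in J$, and $j$ denotes a label different from $i$. We write
\[\nu=\gamma+k\al_i,\qquad d=-\langle\gamma,\al_i^\vee\rangle,\qquad\text{so that}\qquad s_i\nu=\gamma+(d-k)\al_i,\]
where $\gamma$ does not involve $\al_i$.

\begin{defn}
Let $B_\nu$ be the quotient of $R_\nu$ by the ideal generated by all $e(\bu)$ with $u_1=i$. Let $\cB$ be the category of $B_\nu$-modules for varying $\nu$. For $N$ in $\cB$ of weight $\nu+\al_i$, let $EN$ be the $B_\nu$-module $1_{\nu,\al_i}N$. For $M$ in $\cB$, let $FM$ be the largest quotient of $M\circ P_i$ which lies in $\cB$.
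\end{defn}

The category $\cB$ contains the $P_j$ and is closed under $\circ$. Since $P_i$ is the regular module, $F$ is left adjoint to $E$. The projective modules $P(\bu)=B_{|\bu|}e(\bu)$ satisfy
\begin{equation}\label{eq:P}
P(\emptyset)=\K,\qquad P(\bu i)\cong FP(\bu),\qquad P(\bu j)\cong P(\bu)\circ P_j,
\end{equation}
because in each case both sides represent the same functor on $\cB$.

\subsection{A matrix factorization}

Define polynomials $f=f_\nu$ and $g=g_\nu$ with coefficients in the center of $R_\nu$ by
\[f(z)e(\bu)=t^{-1}\prod_{u_a\ne i}Q_{iu_a}(z,x_a)\,e(\bu),\qquad g(z)e(\bu)=\prod_{u_a=i}(z-x_a)\,e(\bu).\]
Here $t\in\K^\times$ depends only on $\gamma$, and is chosen to make $f$ monic. The degrees are $d$ and $k$. Let $h=h_\nu$ be the quotient in the Euclidean division of $f$ by $g$.

Write $P_i=\K[x]$. For an $R_\nu$-module $M$, any polynomial $q$ with central coefficients gives an endomorphism $q(x)$ of $M[x]=M\otimes P_i$, and hence of $P_i\circ M$ and $M\circ P_i$. These endomorphisms are injective when $q$ is monic.

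\begin{lem}\label{lem:mf}
Let $M$ be a $B_\nu$-module, where $\nu$ has height $n$. Then $f=gh$ on $M$. In particular, $B_\nu=0$ unless $0\le k\le d$. Furthermore, there are natural homomorphisms
\[\rho\colon P_i\circ M\to M\circ P_i,\qquad\rho'\colon M\circ P_i\to P_i\circ M\]
such that $\rho(p\otimes m)=\tau_1\cdots\tau_n(m\otimes p)$, and
\[\rho'\rho=h(x),\qquad\rho\rho'=h(x),\qquad\operatorname{coker}\rho=FM.\]
\end{lem}
\begin{proof}
We have $M\circ P_i=\bigoplus_{a=1}^{n+1}\tau_a\cdots\tau_n(M\otimes P_i)$. No word of $M$ begins with $i$, so $1_{\al_i,\nu}(M\circ P_i)$ is exactly the summand $a=1$. Thus $\pi\colon1_{\al_i,\nu}(M\circ P_i)\to P_i\otimes M$ is an isomorphism, and its inverse induces $\rho$. The image of $\rho$ is the submodule generated by $1_{\al_i,\nu}(M\circ P_i)$, so its cokernel is $FM$.

By (K3), we also have homomorphisms
\[\mathsf r(p\otimes m)=\varphi_1\cdots\varphi_n(m\otimes p),\qquad\mathsf r'(m\otimes p)=\varphi_n\cdots\varphi_1(p\otimes m),\]
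and both of their composites equal $tf(x)$. The maps $\rho,\mathsf r,\mathsf r'$ commute with every $q(x)$. On $e(\bu i)$, the element $\varphi_1\cdots\varphi_n$ equals $\tau_1\cdots\tau_n\prod_{u_a=i}(x_a-x_{n+1})$ plus terms with fewer crossings. Since $\pi$ is injective, this gives $\mathsf r=(-1)^k\rho\,g(x)$. Putting $\rho'=(-1)^kt^{-1}\mathsf r'$, we obtain
\begin{equation}\label{eq:fg}
g(x)\rho'\rho=f(x),\qquad g(x)\rho\rho'=f(x).
\end{equation}
By (K1), $P_i\circ M$ is a direct sum of copies of $M[x]$, on each of which $f(x)$ and $g(x)$ act by multiplication. So \eqref{eq:fg} gives $f(x)M[x]\subset g(x)M[x]$. Since $g$ is monic, the remainder $f-gh$ must act by zero on $M$. If $k>d$, this remainder is the monic polynomial $f$, and so $M=0$. Finally, cancel the injective map $g(x)$ in \eqref{eq:fg}.
\end{proof}

Thus $h$ is monic of degree $d-k$ whenever $M\neq0$, and $\rho$ and $\rho'$ are always injective.

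\subsection{Biadjointness}

\begin{lem}\label{lem:biadjoint}
The functor $F$ is also right adjoint to $E$. Consequently, $F$ is exact, $E$ preserves finitely generated projective modules, and
\[\Ext^r_{B_{\nu+\al_i}}(N,FM)\cong\Ext^r_{B_\nu}(EN,M)\qquad\text{for all }r\ge0.\]
\end{lem}
\begin{proof}
We may assume that $0\le k\le d$. Since $\rho$ and $\rho'$ are injective and both composites are $h(x)$, the sequence
\[0\to FM\xrightarrow{\ \rho'\ }\frac{P_i\circ M}{h(x)(P_i\circ M)}\xrightarrow{\ \rho\ }\frac{M\circ P_i}{h(x)(M\circ P_i)}\]
is exact. Its last two terms are induced from $U=M[x]/h(x)M[x]$, in the two possible orders. Apply $\Hom(N,-)$ for a $B_{\nu+\al_i}$-module $N$, and use Lemma \ref{lem:coind}. The last term contributes $\Hom(1_{\al_i,\nu}N,U)=0$, so
\[\Hom(N,FM)\cong\Hom_{R_\nu[x]}(EN,U),\]
where $x$ acts on $EN$ as the last dot.

The natural map $EN\circ P_i\to N$ factors through $FEN$, which is killed by $h(x)=\rho\rho'$. So $EN$ is a module over $A=R_\nu[x]/(h(x))$. Since $h$ is monic, taking the coefficient of $x^{\deg h-1}$ identifies $U$ with $\Hom_{R_\nu}(A,M)$. Indeed, in the bases given by the powers of $x$, this map is triangular with ones on the antidiagonal; if $h=1$, both sides vanish. Hence $\Hom(N,FM)\cong\Hom_{R_\nu}(EN,M)$, naturally in $M$ and $N$.

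Having adjoints on both sides, $F$ is exact and commutes with direct sums. So its left adjoint $E$ preserves finitely generated projectives. Since $E$ is exact, it carries a projective resolution of $N$ to one of $EN$, which gives the last claim.
\end{proof}

\begin{lem}\label{lem:leibniz}
For $M$ and $L$ in $\cB$, there is an exact sequence
\[0\to FM\circ L\to F(M\circ L)\to M\circ FL\to0.\]
\end{lem}
\begin{proof}
The formula for $\rho$ shows that $\rho_{M\circ L}$ is the composite
\[P_i\circ M\circ L\xrightarrow{\ \rho_M\circ1\ }M\circ P_i\circ L\xrightarrow{\ 1\circ\rho_L\ }M\circ L\circ P_i.\]
The second map is injective, because its composite with $1\circ\rho_L'$ is induced by a monic polynomial in $x$ acting on $(M\otimes L)[x]$. So the three cokernels form a short exact sequence. They are the stated modules, since $\circ$ is right exact in each variable.
\end{proof}

Let $d_j=-c_{ij}$ and $\Delta_j=F^{d_j}P_j=P(ji^{d_j})$. This module has weight $s_i\al_j$.

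\begin{cor}\label{cor:Delta}
The functor $\Delta_j\circ-$ preserves finitely generated projective modules in $\cB$.
\end{cor}
\begin{proof}
We have $F\Delta_j=0$ by Lemma \ref{lem:mf}, so $F(\Delta_j\circ L)\cong\Delta_j\circ FL$ by Lemma \ref{lem:leibniz}. Induction on $\bu$ using \eqref{eq:P} now gives $\Delta_j\circ P(\bu)\cong P(ji^{d_j}\bu)$.
\end{proof}

\section{The Soergel functor}\label{sec:soergel}

\subsection{Factorizations of a polynomial}

Let $\epsilon=1_{\gamma,k\al_i}$. This is the sum of the idempotents in which all $i$-strands are at the far right. By (K1), $\epsilon R_\nu\epsilon=R_\gamma\otimes R_{k\al_i}$.

\begin{defn}
For an $R_\nu$-module $M$, let $\V M=\Hom_{R_{k\al_i}}(\Pol_k,\epsilon M)$, a module over $R_\gamma\otimes\Sym_k$.
\end{defn}

By (K4), the functor $\V$ is exact and $\epsilon M\cong\Pol_k\otimes_{\Sym_k}\V M$. The ring $\Sym_k$ is freely generated by the non-leading coefficients of $g$. So an $R_\gamma\otimes\Sym_k$-module is an $R_\gamma$-module $V$ together with a monic polynomial $g_V$ of degree $k$, whose coefficients are commuting endomorphisms of $V$. Given two such modules, we equip $V\circ V'$ with the polynomial $g_Vg_{V'}$.

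\begin{defn}
For $0\le k\le d$, let $H_\nu$ be the algebra obtained from $R_\gamma$ by adjoining central variables, the non-leading coefficients of monic polynomials $g$ and $h$ of degrees $k$ and $d-k$, subject to the relation
\[g(z)h(z)=f_\gamma(z).\]
For other values of $k$, let $H_\nu=0$.
\end{defn}

Equivalently, $H_\nu$ is the quotient of $R_\gamma\otimes\Sym_k$ by the coefficients of the remainder of $f_\gamma$ on division by $g$. By Lemma \ref{lem:mf}, $\V$ sends $B_\nu$-modules to $H_\nu$-modules. If $V$ and $V'$ are modules over algebras of this kind, then so is $V\circ V'$, with $h=h_Vh_{V'}$.

\begin{example}
In the setting of Section \ref{sec:red}, take $\gamma=\al_\infty$ and set $x_\infty=0$. Then $f_\gamma=z^d$, and $H_\nu$ becomes $H^*(\operatorname{Gr}(k,d);\K)$. Up to signs, the coefficients of $g$ and $h$ are the Chern classes of the two tautological bundles.
\end{example}

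As in the minimal categorifications of \cite{CR}, we can move a root from one factor to the other. For an $H_\nu$-module $V$, define an $H_{\nu-\al_i}$-module $\sE V$ and an $H_{\nu+\al_i}$-module $\sF V$ by
\begin{align*}
\sE V&=V[x]/g(x)V[x],&&\text{with factors }\ g(z)/(z-x)\ \text{ and }\ (z-x)h(z),\\
\sF V&=V[x]/h(x)V[x],&&\text{with factors }\ (z-x)g(z)\ \text{ and }\ h(z)/(z-x).
\end{align*}

\begin{lem}\label{lem:V}
For $M$ and $L$ in $\cB$, we have
\[\V(M\circ L)\cong\V M\circ\V L,\qquad\V EM\cong\sE\V M,\qquad\V FM\cong\sF\V M.\]
The first isomorphism holds, and is natural, for arbitrary modules over KLR algebras.
\end{lem}
\begin{proof}
{\bf Products:} Let $L$ have weight $\gamma'+k'\al_i$. The Mackey filtration of $\epsilon(M\circ L)$ has just one term, since $\gamma+\gamma'$ does not involve $\al_i$. Thus $\epsilon(M\circ L)$ is obtained from $\epsilon M\otimes\epsilon L$ by inducing from $R_\gamma\otimes R_{\gamma'}$ to $R_{\gamma+\gamma'}$, and from $R_{k\al_i}\otimes R_{k'\al_i}$ to $R_{(k+k')\al_i}$. The first induction commutes with $\Hom(\Pol_{k+k'},-)$, because $\Pol_{k+k'}$ is finitely generated and projective. For the second, Lemma \ref{lem:coind} gives
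\[\Hom\bigl(\Pol_{k+k'},\Ind(\epsilon M\otimes\epsilon L)\bigr)\cong\Hom(\Pol_{k'}\otimes\Pol_k,\epsilon L\otimes\epsilon M)\cong\V M\otimes\V L.\]
Here $\Sym_{k+k'}$ acts through its inclusion in $\Sym_{k'}\otimes\Sym_k$, which sends $g$ to the product of the two polynomials.

{\bf Removing a strand:} If $k=0$, both sides vanish. Otherwise, put $x=x_k\in\Pol_k$. Then
\[\epsilon EM=\epsilon M\cong\Pol_{k-1}\otimes_{\Sym_{k-1}}\bigl(\Sym_{k-1}[x]\otimes_{\Sym_k}\V M\bigr).\]
Since $\Sym_{k-1}[x]\cong\Sym_k[x]/(g(x))$, the module in parentheses is $\sE\V M$.

{\bf Adding a strand:} We first check that $\V\rho'$ is surjective. Let $b$ be the height of $\gamma$, and $n=b+k$. By (K1),
\[\epsilon(P_i\circ M)=\bigoplus_{a=b}^{n}\tau_a\cdots\tau_1(P_i\otimes\epsilon M).\]
So $\epsilon(P_i\circ M)$ is generated over $R_{(k+1)\al_i}$ by the elements $\xi=\tau_b\cdots\tau_1(p\otimes m)$ with $m\in\epsilon M$. Up to a unit, $\rho'(m\otimes p)$ equals $\varphi_n\cdots\varphi_{b+1}\xi$. These last intertwiners cross two $i$-strands, so they are involutions in $R_{(k+1)\al_i}$ by (K3). Hence $\xi$ lies in the image of $\rho'$.

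It follows that $\V\rho$ has the same image as $\V(\rho\rho')=h(x)$. By the first part, $\V(M\circ P_i)\cong(\V M)[x]$, with the polynomial $(z-x)g(z)$. Therefore $\V FM=\operatorname{coker}\V\rho\cong\sF\V M$.
\end{proof}

\subsection{Full faithfulness}

We call a $B_\nu$-module $N$ {\bf null} if $\epsilon N=0$. We call a $B_\nu$-module $M$ {\bf torsion-free} if $\Hom(N,M)=0$ for all null $N$, or equivalently, if it has no nonzero null submodule. We call it {\bf saturated} if in addition $\Ext^1_{B_\nu}(N,M)=0$ for all null $N$.

If $k=0$, every module is saturated. The functor $E$ sends null modules to null modules. So by Lemma \ref{lem:biadjoint}, $F$ preserves both torsion-free and saturated modules.

\begin{lem}\label{lem:tf}
If $M$ is torsion-free, then so are $M\circ P_j$ and $M\circ FP_j$.
\end{lem}
\begin{proof}
The only possible word of $FP_j$ is $ji$. By Lemma \ref{lem:V}, $FP_j=\K[y,x]/(Q_{ij}(x,y))$, where $y$ and $x$ are the dots on the $j$-strand and the $i$-strand. This module is free over $\K[x]$, since $Q_{ij}$ is a unit times a monic polynomial in $y$.

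Let $L$ be $P_j$ or $FP_j$, let $\ba$ be $j$ or $ji$ accordingly, and let $\nu$ be the weight of $M$. Consider a nonzero submodule $N\subset M\circ L$. By Lemma \ref{lem:coind}, $\pi(1_{|\ba|,\nu}N)$ is a nonzero $R_\nu$-submodule of $L\otimes M$. The latter is a direct sum of copies of $M$, so this submodule is not null. Thus there are a word $\bc$ without the letter $i$ and an element $\xi\in e(\ba\bc i^k)N$ such that $\pi(\xi)\neq0$. If $\ba=j$, this already shows that $N$ is not null.

If $\ba=ji$, let $b$ be the length of $\bc$. Move the first $i$-strand across $\bc$ to obtain $\xi'=\tau_{b+1}\cdots\tau_2\xi\in\epsilon N$. Moving it back and applying $\pi$ gives
\[\pi(\tau_2\cdots\tau_{b+1}\xi')=t f_\nu(x)\,\pi(\xi).\]
This is nonzero, because $f_\nu$ is monic and $L\otimes M$ is a direct sum of copies of $M[x]$. So $\xi'\neq0$, and again $N$ is not null.
\end{proof}

\begin{thm}\label{th:ff}
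The functor $\V\colon B_\nu\Mod\to H_\nu\Mod$ is fully faithful on finitely generated projective modules.
\end{thm}
\begin{proof}
{\bf Projectives are saturated:} By \eqref{eq:P} and Lemma \ref{lem:tf}, every $P(\bu)$ is torsion-free. We show that it is saturated by induction on the number of pairs $a<b$ with $u_a=i\neq u_b$. If there are none, then $\bu=\bc i^k$ where $\bc$ does not contain $i$, and $P(\bu)\cong F^kP(\bc)$ is saturated.

Otherwise, write $\bu=\ba\,ij\,\bb$. Lemma \ref{lem:leibniz} gives an exact sequence
\[0\to P(\ba\,ij)\to P(\ba\,ji)\to P(\ba)\circ FP_j\to0,\]
whose last term is torsion-free by Lemma \ref{lem:tf}. For each letter $l$ of $\bb$ in turn, apply $F$ if $l=i$, and $-\circ P_l$ if $l\neq i$. These functors are exact and preserve torsion-free modules. So we obtain an exact sequence
\[0\to P(\bu)\to P(\ba\,ji\,\bb)\to C\to0\]
with $C$ torsion-free. The middle term is saturated by induction. For null $N$, the group $\Ext^1(N,P(\bu))$ therefore lies between $\Hom(N,C)=0$ and $\Ext^1(N,P(\ba\,ji\,\bb))=0$, so it vanishes.

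{\bf Deducing full faithfulness:} Write $B=B_\nu$. For any $B$-module $M$, the natural map $B\epsilon\otimes_{\epsilon B\epsilon}\epsilon M\to M$ has null kernel and cokernel. So if $P$ is saturated, then
\[\Hom_B(M,P)\cong\Hom_B(B\epsilon\otimes_{\epsilon B\epsilon}\epsilon M,P)\cong\Hom_{\epsilon B\epsilon}(\epsilon M,\epsilon P).\]
Since $R_\gamma\otimes R_{k\al_i}$ surjects onto $\epsilon B\epsilon$, the last group is $\Hom_{H_\nu}(\V M,\V P)$ by (K4).
\end{proof}

\section{Morita equivalence}\label{sec:morita}

\subsection{Exchanging the factors}

The automorphism $\sigma$ of $R_\gamma$ fixes $f_\gamma$. So twisting by $\sigma$ and exchanging $g$ with $h$ defines a functor
\[D\colon H_\nu\Mod\to H_{s_i\nu}\Mod.\]
Directly from the definitions,
\begin{equation}\label{eq:D}
D^2=\mathrm{id},\qquad D\sF\cong\sE D,\qquad D(V\circ V')\cong DV'\circ DV.
\end{equation}
Let $Z_\gamma$ be the ring of polynomials in the dots on the strands not labelled $i$, symmetric in each label. It acts centrally on $R_\nu$, $R_{s_i\nu}$, $H_\nu$ and $H_{s_i\nu}$. The functors $\V$, $D$ and twisting by $\sigma$ are all $Z_\gamma$-linear.

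Applying \eqref{eq:D} to the recursion \eqref{eq:P} suggests defining modules $Y(\bu)$ in $\cB$ by
\begin{equation}\label{eq:Y}
Y(\emptyset)=\K,\qquad Y(\bu i)=EY(\bu),\qquad Y(\bu j)=\Delta_j\circ Y(\bu).
\end{equation}
The module $Y(\bu)$ has weight $s_i|\bu|$. It is finitely generated and projective by Lemma \ref{lem:biadjoint} and Corollary \ref{cor:Delta}.

\begin{thm}\label{th:T}
There are $Z_\gamma$-linear equivalences $T\colon B_\nu\Mod\to B_{s_i\nu}\Mod$, one for each $\nu$, such that $T^2\cong\mathrm{id}$ and $TP(\bu)$ is a direct summand of $Y(\bu)$ for every word $\bu$.
\end{thm}
\begin{proof}
The algebra $H_{s_i\al_j}$ is $\K[y]$, with $h=1$, and $D\V P_j$ is its regular module. By Lemma \ref{lem:V}, $\V\Delta_j\cong\sF^{d_j}\V P_j$. This is obtained from $\K[y]$ by successively adjoining roots of monic polynomials of degrees $d_j,d_j-1,\dots,1$, so it is free of rank $d_j!$. Hence $\V\Delta_j\cong(D\V P_j)^{\oplus d_j!}$.

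We claim that for every $\bu$ there is an integer $r\geq1$ with
\begin{equation}\label{eq:VY}
\V Y(\bu)\cong\bigl(D\V P(\bu)\bigr)^{\oplus r}.
\end{equation}
This is clear for the empty word. If it holds for $\bu$, then Lemma \ref{lem:V}, \eqref{eq:P} and \eqref{eq:D} give
\begin{align*}
\V Y(\bu i)&\cong\bigl(\sE D\V P(\bu)\bigr)^{\oplus r}\cong\bigl(D\V P(\bu i)\bigr)^{\oplus r},\\
\V Y(\bu j)&\cong\bigl(D\V P_j\circ D\V P(\bu)\bigr)^{\oplus r\cdot d_j!}\cong\bigl(D\V P(\bu j)\bigr)^{\oplus r\cdot d_j!}.
\end{align*}

Let $\mathcal A_\nu\subset H_\nu\Mod$ be the essential image under $\V$ of the finitely generated projective $B_\nu$-modules. By Theorem \ref{th:ff}, $\V$ is an equivalence onto $\mathcal A_\nu$, and $\mathcal A_\nu$ is closed under direct summands. Since $B_\nu=\bigoplus_\bu P(\bu)$, equation \eqref{eq:VY} shows that $D\mathcal A_\nu\subset\mathcal A_{s_i\nu}$. This holds for all $\nu$, and $D^2=\mathrm{id}$. So $T=\V^{-1}D\V$ is a $Z_\gamma$-linear equivalence between the categories of finitely generated projectives, with $T^2\cong\mathrm{id}$. It extends to the categories of all modules by Morita theory. Finally, \eqref{eq:VY} says that $Y(\bu)\cong TP(\bu)^{\oplus r}$.
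\end{proof}

\subsection{Passing to steadied quotients}

\begin{thm}\label{th:reflection}
If $\theta(\nu)=0$ and $\theta(\al_i)\ne0$, then there is a $Z_\gamma$-linear equivalence
\[R^\theta_\nu\Mod\cong R^{s_i\cdot\theta}_{s_i\nu}\Mod.\]
\end{thm}
\begin{proof}
{\bf Setting up:} Exchanging the two sides if necessary, we may assume that $\theta(\al_i)<0$. Put $\theta'=-s_i\cdot\theta$. Then $\theta'(\al_i)<0$ as well, so $R_\nu^\theta$ and $R^{\theta'}_{s_i\nu}$ are quotients of $B_\nu$ and $B_{s_i\nu}$. Since $\sigma$ identifies $R^{\theta'}_{s_i\nu}$ with $R^{s_i\cdot\theta}_{s_i\nu}$, it suffices to show that $T$ exchanges $R_\nu^\theta$-modules and $R^{\theta'}_{s_i\nu}$-modules. The pairs $(\nu,\theta)$ and $(s_i\nu,\theta')$ play symmetric roles, and $T^2\cong\mathrm{id}$. So we need only show that $T$ sends $R^{\theta'}_{s_i\nu}$-modules to $R^\theta_\nu$-modules.

Let $\mathcal S$ be the class of modules in $\cB$, of any weight, such that $\theta'(|\bc|)\le0$ for every suffix $\bc$ of each of their words. Here a word counts as a suffix of itself. Every $R^{\theta'}_{s_i\nu}$-module lies in $\mathcal S$. The words of $FN$ arise by inserting the letter $i$ into words of $N$, and $\theta'(\al_i)<0$. So $F$ preserves $\mathcal S$.

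{\bf Vanishing of homomorphisms:} Let $\ba$ be a word with $\theta(|\ba|)<0$. We claim that
\[\Hom(Y(\ba\bb),N)=0\qquad\text{for all words $\bb$ and all $N$ in $\mathcal S$ of weight $s_i|\ba\bb|$}.\]
We use induction on the length of $\bb$. If $\bb$ is empty, then $\theta'(s_i|\ba|)=-\theta(|\ba|)>0$, so $N=0$. Now assume the claim for $Y=Y(\ba\bb)$, and append a letter to $\bb$.

If the letter is $i$, then $\Hom(EY,N)\cong\Hom(Y,FN)=0$ by Lemma \ref{lem:biadjoint}.

If the letter is $j$, consider a homomorphism $\phi\colon\Delta_j\circ Y\to N$ and an element $m\in\Delta_j$. The map $\xi\mapsto\phi(m\otimes\xi)$ is a homomorphism from $Y$ to the restriction of $N$ to the rightmost strands. Its image lies in $\cB$, being a quotient of $Y$, and its words are suffixes of words of $N$. So the image lies in $\mathcal S$, and is zero by induction. The elements $m\otimes\xi$ generate $\Delta_j\circ Y$, so $\phi=0$.

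{\bf Conclusion:} Let $N$ be an $R^{\theta'}_{s_i\nu}$-module, and let $\bu$ be a word of weight $\nu$ with a prefix on which $\theta$ is negative. Then
\[e(\bu)TN\cong\Hom(P(\bu),TN)\cong\Hom(TP(\bu),N)=0,\]
since $TP(\bu)$ is a summand of $Y(\bu)$. Thus $TN$ is an $R^\theta_\nu$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
First suppose that $i\in I$ and $\chi(\al_i)\ne0$. Apply Theorem \ref{th:reflection} to the Cartan datum of Section \ref{sec:red}, with $\nu=\hat\al$ and $\theta=\hat\chi$. Since $x_\infty\in Z_\gamma$, the equivalence restricts to the modules killed by $x_\infty$. By \eqref{eq:CB} and \eqref{eq:CB2}, this is a Morita equivalence
\begin{equation}\label{eq:step}
\cR(\chi,\Lambda,\al)\sim\cR(s_i\cdot\chi,\Lambda,s_i\Ldot\al).
\end{equation}

In general, choose a reduced expression $w=s_{i_1}\cdots s_{i_r}$. Put $w_p=s_{i_1}\cdots s_{i_p}$ and
\[A_p=\cR\bigl(w_p^{-1}\cdot\chi,\ \Lambda,\ (w_p^{-1}w)\Ldot\al\bigr),\qquad0\le p\le r.\]
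The root $w_{p-1}\al_{i_p}$ is positive, and $w^{-1}$ makes it negative. So by hypothesis,
\[(w_{p-1}^{-1}\cdot\chi)(\al_{i_p})=\chi(w_{p-1}\al_{i_p})\ne0,\]
and \eqref{eq:step} gives $A_{p-1}\sim A_p$. Since $A_0=\cR(\chi,\Lambda,w\Ldot\al)$ and $A_r=\cR(w^{-1}\cdot\chi,\Lambda,\al)$, the theorem follows.
\end{proof}

\begin{rmk}\label{rem:walls}
The hypothesis on $\chi$ cannot simply be dropped. Let $\K$ be a field, and take $w=s_i$, $\al=0$, $\lambda_i=1$ and $\chi(\al_i)=0$. The two algebras are then $\K$ and $\cR_0(\Lambda,\al_i)$. The center of the second contains a polynomial ring, so they are not Morita equivalent.
\end{rmk}

\begin{thebibliography}{KKOP}

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

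\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem[EK]{EK} A.~Evseev and A.~Kleshchev, \emph{Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality}, Ann. of Math. \textbf{188} (2018).

\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012).

\bibitem[KKK]{KKK} S.-J.~Kang, M.~Kashiwara and M.~Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018); arXiv:1304.0323.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{Biadjointness in cyclotomic Khovanov--Lauda--Rouquier algebras}, Publ. RIMS \textbf{48} (2012).

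\bibitem[KKOP]{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Reflection functors on quiver Hecke algebras}, arXiv:2506.12681.

\bibitem[Kat]{Kato} S.~Kato, \emph{Poincar\'e--Birkhoff--Witt bases and Khovanov--Lauda--Rouquier algebras}, Duke Math. J. \textbf{163} (2014).

\bibitem[KL1]{KL1} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem[KL2]{KL2} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[LV]{LV} A.~Lauda and M.~Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011).

\bibitem[Maf]{Maffei} A.~Maffei, \emph{A remark on quiver varieties and Weyl groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002).

\bibitem[McN]{McN} P.~J.~McNamara, \emph{Representation theory of geometric extension algebras}, arXiv:1701.07949.

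\bibitem[MW]{MW} D.~Munasinghe and B.~Webster, \emph{Steadied Khovanov--Lauda--Rouquier algebras and local models for blocks}, arXiv:2503.02212.

\bibitem[Mur]{Mur} H.~Murata, \emph{A diagrammatic approach to reflection functors}, arXiv:2506.17070.

\bibitem[Rou]{Rou} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Soe]{Soe} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Ver]{Vera} L.~Vera, \emph{Categorification of the adjoint action of quantum groups}, arXiv:2001.11551.

\bibitem[Web1]{knots} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017).

\bibitem[Web2]{WebwKLR} B.~Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras}, Doc. Math. \textbf{24} (2019).

\end{thebibliography}

\end{document}
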